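\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A pointwise proof of spacetime observability]{A pointwise proof of the spacetime observability criterion for waves on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Niu, Wang and Xiang showed that waves on the one-dimensional torus are observable from a measurable spacetime set exactly when the set satisfies the Geometric Control Condition (GCC) and their Observable Symmetry Condition (OSC). They also characterized unique continuation.

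We prove both theorems using only d'Alembert's formula and the theorems of Fubini and Egorov. If the observations of a sequence of waves tend to zero almost everywhere, then the sets on which their normalized profiles tend to zero form a symmetric pair. By OSC these sets have full measure, and GCC then gives convergence in energy.

No frequency decomposition, weak observability estimate, compact operator or weak limit is needed. The same proof works in $L^p$ for $1\le p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a measurable subset $G$ of $[0,T]\times\T$, where $\T=\R/2\pi\Z$. The wave equation
\begin{equation}\label{eq:wave}
(\partial_t^2-\partial_x^2)u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1(\T)\times L^2(\T),
\end{equation}
is \emph{observable} on $G$ if, for some $C>0$ independent of the solution,
\begin{equation}\label{eq:obs}
E(u):=\|\partial_xu_0\|_{L^2(\T)}^2+\|u_1\|_{L^2(\T)}^2\le C\iint_G|\partial_tu|^2\dd x\dd t .
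\end{equation}
Niu, Wang and Xiang \cite{NWX} determined all sets $G$ with this property. This note gives a short proof of their result, with no restriction on $T$ or $G$. Solutions may be real or complex, and $|\cdot|$ applied to a set denotes Lebesgue measure.

\subsection{Background and setting}

\subsubsection{Geometric control condition}
Bardos, Lebeau and Rauch \cite{BLR} derived observability from the requirement that all rays enter the observation region. Open regions that move in time are treated in \cite{CCM,LLTT}. For a measurable set, one records how long each ray stays in it. Put
\[
\tau_G^+(\xi)=\int_0^T\chi_G(t,\xi-t)\dd t,\qquad
\tau_G^-(\eta)=\int_0^T\chi_G(t,\eta+t)\dd t .
\]
These are the times spent in $G$ by the characteristics $x+t=\xi$ and $x-t=\eta$. The following two conditions are taken from \cite{NWX}, where they are written with the arc lengths $\sqrt2\,\tau_G^\pm$.

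\medskip
\noindent\textbf{(GCC)} For some $c_0>0$, both $\tau_G^+\ge c_0$ and $\tau_G^-\ge c_0$ a.e.\ on $\T$.

\smallskip
\noindent\textbf{(Weak GCC)} Both $\tau_G^+>0$ and $\tau_G^->0$ a.e.\ on $\T$.

\subsubsection{Compactness and uniqueness}
The proof of \eqref{eq:obs} in \cite{NWX} has three stages. First, the solutions invisible from $G$ are shown to have step-function profiles, which leads to unique continuation. Next, a high-frequency estimate based on the Fourier coefficients of $\chi_G$ gives \eqref{eq:obs} up to a compact remainder. Finally, the remainder is removed by the compactness--uniqueness method of \cite{BLR}. Huang and Xiang \cite{HX} extended the theorem to an interval, again by combining unique continuation with weak observability.

\subsubsection{Graphs of characteristics}
Bottois, C\^indea and M\"unch \cite{BCM} bounded observability constants on non-cylindrical domains through the algebraic connectivity of a graph built from characteristics. In the same spirit, a measurable $G$ defines a bipartite graphon, and \eqref{eq:obs} can be read as a spectral gap. Khetan and Mj \cite{KM} proved that a connected graphon with degree bounded below has such a gap, so their theory offers another route to \eqref{eq:obs}. None of these results is used below.

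\subsection{Observable symmetry condition}\label{sec:intro-osc}
For measurable $A,B\subset\T$, let $L_{\xi\in A}$ and $L_{\eta\in B}$ be the sets of $(t,x)\in[0,T]\times\T$ with $x+t\in A$ and with $x-t\in B$, respectively.

\begin{definition}[\cite{NWX}]
The set $G$ is \emph{$(A,B)$-observable symmetric} if $G\cap L_{\xi\in A}$ and $G\cap L_{\eta\in B}$ differ by a null set, that is, if
\begin{equation}\label{eq:sym}
x+t\in A\iff x-t\in B\qquad\text{for a.e. }(t,x)\in G.
\end{equation}
The \emph{trivial} pairs are those with $|A|=|B|\in\{0,2\pi\}$.
\end{definition}

\noindent\textbf{(OSC)} Every pair $(A,B)$ satisfying \eqref{eq:sym} is trivial.
\medskip

GCC does not imply OSC. In the counterexample of \cite{NWX}, $T=2\pi$, $A=B=(0,\pi)$ and $G=\{\chi_A(x+t)=\chi_B(x-t)\}$, so that $\tau_G^\pm=\pi$.

Our main observation is that OSC controls sequences of solutions directly.

\begin{proposition}[Pointwise convergence]\label{prop:key}
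Assume that $G$ satisfies OSC. Let $f_n,g_n:\T\to\mathbb{C}$ be measurable functions with
\begin{equation}\label{eq:conv}
f_n(x+t)-g_n(x-t)\to0\qquad\text{for a.e. }(t,x)\in G.
\end{equation}
Then there are constants $a_n$ such that $f_n-a_n\to0$ and $g_n-a_n\to0$ a.e.\ on $\T$.
\end{proposition}

\subsection{Unique continuation property}
We say that \emph{unique continuation} holds on $G$ if the only solutions of \eqref{eq:wave} with $\partial_tu=0$ a.e.\ on $G$ are the constants.

\begin{theorem}[Niu--Wang--Xiang]\label{thm:ucp}
For every $T>0$ and every measurable $G\subset[0,T]\times\T$, the following are equivalent:
\begin{enumerate}
\item[(i)] unique continuation holds on $G$;
\item[(ii)] $G$ satisfies OSC and weak GCC;
\item[(iii)] $G$ satisfies OSC.
\end{enumerate}
\end{theorem}

The statement in \cite{NWX} is (i)$\iff$(ii). We add (iii) to record that weak GCC is redundant.

\subsection{Observability}\label{sec:intro-obs}
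The main theorem reads as follows.

\begin{theorem}[Niu--Wang--Xiang]\label{thm:obs}
For every $T>0$ and every measurable $G\subset[0,T]\times\T$, the wave equation \eqref{eq:wave} is observable on $G$ exactly when OSC and GCC both hold.
\end{theorem}

The difficult direction is sufficiency. There, Proposition~\ref{prop:key} and Egorov's theorem replace all three stages of the earlier proof. Unique continuation is no longer an input to observability: it is the case of constant sequences in Proposition~\ref{prop:key}. For necessity we test with indicator functions, essentially as in \cite{NWX}. As in that paper, the constant $C$ is not explicit.

Two ingredients have precedents outside control theory. Normalizing at one base point to separate the variables in a limit of sums $f_n(\xi)+g_n(\eta)$ is a known device in the study of closedness of sum spaces; see \cite{BL,RT}. Obtaining a spectral gap by first proving convergence in measure is familiar from the weak spectral gap property of Kusuoka and Aida; see \cite{Aida}. To our knowledge, neither has been applied to the present problem.

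\medskip
\noindent\textit{Organization of the paper.} Proposition~\ref{prop:key} is proved in Section~\ref{sec:osc}, Theorem~\ref{thm:ucp} in Section~\ref{sec:ucp}, and Theorem~\ref{thm:obs} in Section~\ref{sec:obs}.

\section{Observable symmetry condition}\label{sec:osc}

\subsection{Characteristics and profiles}
The shears $(t,x)\mapsto(t,x\pm t)$ preserve measure on $[0,T]\times\T$. Hence, by Fubini's theorem, for every measurable $H\subset[0,T]\times\T$ and every measurable $h\ge0$ on $\T$,
\begin{equation}\label{eq:fubini}
\iint_H h(x\pm t)\dd x\dd t=\int_\T h(y)\,\tau_H^\pm(y)\dd y .
\end{equation}
Along a characteristic, one of the coordinates $x\pm t$ is fixed, while the other moves at speed $2$ and goes once around $\T$ in time $\pi$. Thus, with $M=\frac12\lceil T/\pi\rceil$,
\begin{equation}\label{eq:cross}
\int_0^T\chi_Z(y\pm2t)\dd t\le M|Z|\qquad\text{for all }y\in\T\text{ and all measurable }Z\subset\T .
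\end{equation}

Call $(f,g)\in L^2(\T)\times L^2(\T)$ a \emph{profile pair} of a solution $u$ if
\begin{equation}\label{eq:data}
u_1=f-g,\qquad \partial_xu_0=f+g-m,\qquad\text{where } m=\frac1{2\pi}\int_\T(f+g)\dd x .
\end{equation}
Every solution has a profile pair, namely $f=\frac12(\partial_xu_0+u_1)$ and $g=\frac12(\partial_xu_0-u_1)$. Every $(f,g)$ is a profile pair of some solution, because $f+g-m$ has mean zero. Subtracting the same constant from $f$ and $g$ gives another profile pair of the same solution. D'Alembert's formula reads
\begin{equation}\label{eq:dalembert}
\partial_tu(t,x)=f(x+t)-g(x-t)\qquad\text{for a.e. }(t,x).
\end{equation}
Since removing the mean does not increase the $L^2$ norm, \eqref{eq:data} also gives
\begin{equation}\label{eq:energy}
\|f-g\|_{L^2}^2\le E(u)\le2\|f\|_{L^2}^2+2\|g\|_{L^2}^2 .
\end{equation}
We always use representatives of $f$ and $g$ that are finite at every point.

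\subsection{Pointwise convergence}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We have $|G|>0$, since otherwise the non-trivial pair $(\T,\emptyset)$ would satisfy \eqref{eq:sym}. Let $G_0$ be the set of points of $G$ at which the convergence \eqref{eq:conv} holds. Then $|G_0|=|G|>0$, so by Fubini's theorem there is $\eta_0\in\T$ for which
\[
J=\{t\in[0,T]:(t,\eta_0+t)\in G_0\}
\]
is measurable and has positive measure. Put $a_n=g_n(\eta_0)$ and consider the measurable sets
\[
A=\{\xi\in\T: f_n(\xi)-a_n\to0\},\qquad B=\{\eta\in\T: g_n(\eta)-a_n\to0\}.
\]
At every point $(t,x)\in G_0$, we have $x+t\in A$ if and only if $x-t\in B$. By OSC, the pair $(A,B)$ is trivial. Moreover $\eta_0\in B$, so $\eta_0+2t\in A$ for all $t\in J$, and \eqref{eq:cross} gives $M|A|\ge|J|>0$. Therefore $|A|=|B|=2\pi$.
\end{proof}

\subsection{Necessity for unique continuation}

\begin{proposition}\label{prop:ucp-osc}
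If unique continuation holds on $G$, then $G$ satisfies OSC.
\end{proposition}

\begin{proof}
Let $(A,B)$ satisfy \eqref{eq:sym}, and let $u$ have the profile pair $(\chi_A,\chi_B)$. By \eqref{eq:dalembert}, $\partial_tu=0$ a.e.\ on $G$, so $u$ is constant. Then \eqref{eq:data} gives $\chi_A=\chi_B=m/2$ a.e., and so $(A,B)$ is trivial.
\end{proof}

\section{Unique continuation property}\label{sec:ucp}

\subsection{OSC implies weak GCC and unique continuation}

\begin{proposition}\label{prop:osc-ucp}
If $G$ satisfies OSC, then it satisfies weak GCC, and unique continuation holds on $G$.
\end{proposition}

\begin{proof}
Let $A=\{\tau_G^+=0\}$. By \eqref{eq:fubini}, $G\cap L_{\xi\in A}$ is null. Thus $(A,\emptyset)$ satisfies \eqref{eq:sym}, and OSC gives $|A|=0$. The pair $(\emptyset,\{\tau_G^-=0\})$ is handled in the same way. This proves weak GCC.

Now let $\partial_tu=0$ a.e.\ on $G$, and let $(f,g)$ be a profile pair of $u$. Proposition~\ref{prop:key}, applied with $f_n=f$ and $g_n=g$, shows that $f$ and $g$ both equal the constant $\lim a_n$ a.e. By \eqref{eq:data}, $u_1=\partial_xu_0=0$, so $u$ is constant.
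\end{proof}

\subsection{Proof of Theorem~\ref{thm:ucp}}
Proposition~\ref{prop:ucp-osc} gives (i)$\Rightarrow$(iii), and (ii)$\Rightarrow$(iii) is immediate. Proposition~\ref{prop:osc-ucp} gives both converses. \qed

\section{Observability}\label{sec:obs}

\subsection{Observability implies GCC}

\begin{proposition}\label{prop:obs-gcc}
If \eqref{eq:obs} holds with constant $C$, then GCC holds with $c_0=1/C$.
\end{proposition}

\begin{proof}
Let $A\subset\T$ be measurable, and let $u$ have the profile pair $(\chi_A,0)$. By \eqref{eq:energy}, \eqref{eq:obs}, \eqref{eq:dalembert} and \eqref{eq:fubini},
\[
|A|\le E(u)\le C\iint_G\chi_A(x+t)\dd x\dd t=C\int_A\tau_G^+(\xi)\dd\xi .
\]
As $A$ is arbitrary, $\tau_G^+\ge1/C$ a.e. The pairs $(0,\chi_A)$ give the same bound for $\tau_G^-$.
\end{proof}

\subsection{OSC and GCC imply observability}

\begin{proposition}\label{prop:suff}
Under OSC and GCC, inequality \eqref{eq:obs} holds for some $C>0$.
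\end{proposition}

\begin{proof}
If no constant works, there are solutions $u_n$ with
\[
E(u_n)=1,\qquad \iint_G|\partial_tu_n|^2\dd x\dd t\le2^{-n}.
\]
The sum $\sum_n|\partial_tu_n|^2$ is integrable on $G$, so $\partial_tu_n\to0$ a.e.\ on $G$. Apply Proposition~\ref{prop:key} to profile pairs of the $u_n$, and subtract $a_n$ from both profiles. We obtain profile pairs $(f_n,g_n)$ of $u_n$ with $f_n\to0$ and $g_n\to0$ a.e.\ on $\T$.

By Egorov's theorem, there is a measurable $Z\subset\T$ such that
\[
M|Z|\le\frac{c_0}{2}\qquad\text{and}\qquad \varepsilon_n:=\sup_{\T\setminus Z}|g_n|\to0 .
\]
Let $H=G\setminus L_{\eta\in Z}$. By GCC and \eqref{eq:cross}, for a.e.\ $\xi$,
\[
\tau_H^+(\xi)\ge\tau_G^+(\xi)-\int_0^T\chi_Z(\xi-2t)\dd t\ge\frac{c_0}{2}.
\]
By \eqref{eq:dalembert}, $|f_n(x+t)|\le|\partial_tu_n(t,x)|+\varepsilon_n$ a.e.\ on $H$. Hence \eqref{eq:fubini} gives
\[
\frac{c_0}{2}\|f_n\|_{L^2}^2\le\iint_H|f_n(x+t)|^2\dd x\dd t\le2\bigl(2^{-n}+|G|\,\varepsilon_n^2\bigr)\to0 .
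\]
Exchanging the two families of characteristics gives $\|g_n\|_{L^2}\to0$. By \eqref{eq:energy}, $E(u_n)\to0$, which contradicts $E(u_n)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:obs}}
Sufficiency is Proposition~\ref{prop:suff}. Conversely, \eqref{eq:obs} implies GCC by Proposition~\ref{prop:obs-gcc}. It also implies unique continuation, and hence OSC by Proposition~\ref{prop:ucp-osc}. \qed

\begin{remark}[Other exponents]
Let $1\le p<\infty$, and let $u$ be given by d'Alembert's formula with data in $W^{1,p}(\T)\times L^p(\T)$. Then OSC and GCC together are also equivalent to
\[
E_p(u):=\|\partial_xu_0\|_{L^p}^p+\|u_1\|_{L^p}^p\le C\iint_G|\partial_tu|^p\dd x\dd t .
\]
Indeed, removing the mean at most doubles the $L^p$ norm, so \eqref{eq:energy} becomes
\[
\|f-g\|_{L^p}^p\le E_p(u)\le C_p\bigl(\|f\|_{L^p}^p+\|g\|_{L^p}^p\bigr).
\]
Proposition~\ref{prop:key} involves no norm, and the two necessity proofs use only bounded profiles. In the proof of Proposition~\ref{prop:suff}, replace squares by $p$-th powers and use $(a+b)^p\le2^{p-1}(a^p+b^p)$.
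\end{remark}

\end{document}
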